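\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\def\1{\mathbf{1}}
\def\kk{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\xb{\mathbf{x}}
\def\uf{\underline{f}}
\def\Gh{\mathcal{G}}
\def\Eh{\mathcal{E}}
\def\Kak{\mathcal{K}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Three ranks of symmetric tensors]{An elementary comparison of three ranks of symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bernardi, Brachat and Mourrain that the generalized rank, the scheme length and the flat extension rank of a symmetric tensor are equal. The apolar scheme is obtained by dividing by a generic linear form in one graded piece of the apolar algebra. The proof is self-contained, and needs no generic initial ideals, no theorem of Macaulay or Gotzmann, and no flat extension theorem.
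\end{abstract}

\maketitle

\section*{Introduction}

To decompose a symmetric tensor of order $d$, that is, a homogeneous polynomial $f$ of degree $d$, is to write it as a sum of powers of linear forms,
$$f=l_1^d+\cdots+l_r^d.$$
The least possible $r$ is the \emph{rank} $r(f)$. By apolarity, a decomposition amounts to a set of $r$ points whose ideal annihilates $f$. There are several ways to allow these points to have multiplicities.

One can replace the points by a zero-dimensional scheme. This gives the \emph{scheme length} $r_{\mathrm{sch}^0}(f)$ of \cite{IK}, also known as the cactus rank. One can replace the evaluations at the points by evaluations of derivatives, which gives the \emph{generalized rank} $r_{\Gh^0}(f)$. Finally, one can forget the points and only ask that $f$ extend to a tensor of sufficiently high order whose middle catalecticant has rank at most $r$. This gives the \emph{flat extension rank} $r_{\Eh^0}(f)$. The last two notions are due to Bernardi, Brachat and Mourrain. Their main result \cite[Theorem 3.7]{BBM} is that the sets on which the three ranks are at most $r$ agree:
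\begin{equation}\label{eq:main}
\Gh_r^{d,0}=\Kak_r^{d,0}=\Eh_r^{d,0}.
\end{equation}

The difficult part of \eqref{eq:main} is to produce a scheme from a bound on the rank of one catalecticant. In \cite{BBM}, the Borel-fixedness of generic initial ideals and a growth estimate of Gotzmann provide monomial bases connected to $1$. To these one applies a version of the flat extension theorem of Laurent and Mourrain \cite{LM}, which generalizes that of Curto and Fialkow \cite{CF}.

A second route is that of Buczy\'nska and Buczy\'nski \cite[Theorems 1.7 and 1.8]{BB}, who obtain the scheme from Macaulay's growth bound and Gotzmann's persistence theorem. Their description of the catalecticant locus is extended to other fields in \cite{BJ} and refined scheme-theoretically in \cite{BK}. On the algorithmic side, \cite{BT} and \cite{BJR} look for the scheme by choosing a monomial basis and imposing that certain multiplication matrices commute.

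Here we prove \eqref{eq:main} by linear algebra in the apolar algebra $A$ of the extended tensor. For a generic coordinate $x_0$ and a suitable degree $b$, the map $x_0\colon A^b\to A^{b+1}$ is bijective. The operators
$$M_i=x_0^{-1}x_i\colon A^b\to A^b$$
commute, and the relations among them define the scheme. The only input on Hilbert functions is Lemma \ref{lem:generic}, whose proof takes a few lines.

The argument also covers a boundary case which the statement requires. For $d<2r$, the extensions in the definition of $\Eh_r^{d,0}$ have degree $2r-1$. The catalecticant theorems \cite[Theorem 3.5]{BBM} and \cite[Theorem 1.7]{BB} are stated in degree at least $2r$, and the proof of \eqref{eq:main} in the arXiv version of \cite{BBM} is written for extensions in that range. In degree $2r-1$ our commutators are skew-symmetric of rank at most one, so they still vanish.

The ingredients have earlier sources. Lemma \ref{lem:generic} is a form of the one-element case of a theorem of Eakin and Sathaye \cite{ES}, and we prove it by the usual induction for that theorem (see \cite{OC}, \cite[\S 8.6]{HS}, and \cite{Cav} for the link with Green's restriction theorem). Extending a linear form by letting commuting operators act on one vector is the method of \cite{LM}, which builds on \cite{Mou}. Commutators of slices of a tensor go back to Strassen \cite{Str}, and their skew-symmetry in the symmetric case is exploited in \cite{Ott}. Our contribution is to combine these ideas directly in $A$, where they replace the general theorems quoted above.

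Section \ref{sec:prelim} fixes the notation, Section \ref{sec:ranks} recalls the three ranks, and Section \ref{sec:proof} contains the whole proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
As in \cite{BBM}, the field $\kk$ is algebraically closed of characteristic $0$. Put $S=\kk[x_0,\ldots,x_n]$ and $R=\kk[x_1,\ldots,x_n]$. The part of degree $k$ of a graded ring or ideal $A$ is written $A^k$, and is zero for $k<0$. Setting $x_0=1$ gives a ring homomorphism $p\mapsto\underline p$ from $S$ to $R$. It identifies $S^d$ with the space $R^{\le d}$ of polynomials of degree at most $d$. A property holds for \emph{generic} $u\in S^1$ if it holds on a non-empty Zariski open subset. Throughout, $r$ is a positive integer.

A proper ideal $J\subset R$ with $\dim R/J=s<\infty$ defines a scheme of length $s$ in the chart $x_0\ne0$ of $\PP^n$. The saturated ideal $I\subset S$ of this scheme is given by
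\begin{equation}\label{eq:chart}
I^k=\{p\in S^k\mid \underline p\in J\}.
\end{equation}
Every zero-dimensional subscheme of $\PP^n$ misses some hyperplane, so it has this form in suitable coordinates.

Polynomials act on linear functionals by $(p\cdot\Lambda)(q)=\Lambda(pq)$. The \emph{inverse system} generated by $\Lambda\in R^*$ is the space $R\cdot\Lambda$. For $\zeta\in\kk^n$ and a polynomial $\phi$ in the partial derivatives $\partial_1,\ldots,\partial_n$, we write $\1_\zeta\circ\phi(\partial)$ for the functional $h\mapsto(\phi(\partial)h)(\zeta)$ on $R$.

\subsection{The apolar algebra}
To $f=\sum_{|\alpha|=d}\binom d\alpha f_\alpha\xb^\alpha\in S^d$ we attach the functional $f^*\in(S^d)^*$ with $f^*(\xb^\alpha)=f_\alpha$. The map $f\mapsto f^*$ is a linear isomorphism. Viewed on $R^{\le d}$, this functional is written $\uf^*$. In a change of coordinates, $f^*$ is kept fixed and a new basis $x_0,\ldots,x_n$ of $S^1$ is chosen.

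The \emph{apolar ideal} $(f^\bot)$ is the homogeneous ideal which contains $S^k$ for $k>d$, and whose part of degree $k\le d$ is
$$\{p\in S^k\mid f^*(p\,S^{d-k})=0\}.$$
For a homogeneous ideal $I$ we have $I^kS^{d-k}\subset I^d$. Hence $I\subset(f^\bot)$ if and only if $f^*(I^d)=0$.

For $a+b=d$, the \emph{catalecticant} $H^{a,b}_{f^*}\colon S^a\to(S^b)^*$ sends $p$ to $p\cdot f^*$. We put
$$\Gamma_r^{a,b}=\{[f]\in\PP(S^{a+b})\mid \rank H^{a,b}_{f^*}\le r\}.$$
This set is defined by minors, so it is closed. The largest rank of a catalecticant of $f$ is denoted by $r_H(f)$.

\begin{remark}\label{rem:pairing}
Let $A=S/(f^\bot)$ be the apolar algebra, and let $a+b=d$. By definition, $A^a$ and $A^b$ are the quotients of $S^a$ and $S^b$ by the two kernels of the pairing $(p,q)\mapsto f^*(pq)$. So the induced pairing $A^a\times A^b\to\kk$ is perfect, and
$$\dim A^a=\dim A^b=\rank H^{a,b}_{f^*}.$$
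\end{remark}

\section{Three ranks of a symmetric tensor}\label{sec:ranks}
The definitions below are those of \cite[Section 2]{BBM}.

\subsection{Generalized rank}
\begin{definition}
The set $\Gh_r^{d,0}$ consists of the $[f]\in\PP(S^d)$ such that, in suitable coordinates, $\uf^*$ is the restriction to $R^{\le d}$ of a finite sum
$$\Lambda=\sum_i\1_{\zeta_i}\circ\phi_i(\partial)\qquad\text{with}\quad\dim R\cdot\Lambda\le r.$$
Such a sum is a \emph{generalized decomposition} of $f$ of size at most $r$. The \emph{generalized rank} is $r_{\Gh^0}(f)=\min\{r\mid[f]\in\Gh_r^{d,0}\}$.
\end{definition}

\subsection{Flat extension rank}
\begin{definition}\label{def:E}
Put $m=\max\{r,\lceil d/2\rceil\}$ and $m'=\max\{r-1,\lfloor d/2\rfloor\}$. The set $\Eh_r^{d,0}$ consists of the $[f]\in\PP(S^d)$ such that
$$f^*=u^{m+m'-d}\cdot\tilde f^*\qquad\text{for some }u\in S^1\setminus\{0\}\text{ and }[\tilde f]\in\Gamma_r^{m,m'}.$$
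Such an $\tilde f$ is a \emph{flat extension} of $f$ of size at most $r$. The \emph{flat extension rank} is $r_{\Eh^0}(f)=\min\{r\mid[f]\in\Eh_r^{d,0}\}$.
\end{definition}

\subsection{Scheme length}
\begin{definition}
The set $\Kak_r^{d,0}$ consists of the $[f]\in\PP(S^d)$ such that $f^*(I^d)=0$ for the saturated ideal $I$ of some zero-dimensional subscheme of $\PP^n$ of length at most $r$. The \emph{scheme length} is $r_{\mathrm{sch}^0}(f)=\min\{r\mid[f]\in\Kak_r^{d,0}\}$.
\end{definition}

\begin{example}\label{ex:tangent}
Let $n=1$, $r=2$ and $f=3x_0^2x_1$. Then $\uf^*$ is the restriction of $\1_0\circ\partial_1$, whose inverse system has dimension $2$. The ideal $(f^\bot)=(x_0^3,x_1^2)$ contains the ideal $(x_1^2)$ of a double point. Finally $(m,m')=(2,1)$ and $\rank H^{2,1}_{f^*}=2$, so $f$ is its own flat extension.
\end{example}

\subsection{Border ranks}
We write $\Gh_r^d$, $\Eh_r^d$ and $\Kak_r^d$ for the Zariski closures of the three sets. Using the closures in the definitions above gives the border ranks $r_\Gh(f)$, $r_\Eh(f)$ and $r_{\mathrm{sch}}(f)$.

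\section{The comparison of the ranks}\label{sec:proof}
The first two lemmas contain the routine inclusions, and their arguments are standard (compare \cite[Lemmas 3.1 and 3.6]{BBM}).

\begin{lemma}\label{lem:GK}
For $[f]\in\PP(S^d)$, each of the conditions $[f]\in\Kak_r^{d,0}$ and $[f]\in\Gh_r^{d,0}$ is equivalent to the following one:
\begin{itemize}
\item[$(\star)$] in suitable coordinates, $\uf^*$ extends to some $\Lambda\in R^*$ which vanishes on an ideal $J$ with $\dim R/J\le r$.
\end{itemize}
\end{lemma}
\begin{proof}
The ideal in $(\star)$ is proper, as $f\neq0$. If $I$ and $J$ are related by \eqref{eq:chart}, then $I^d$ is the kernel of $S^d\to R/J$. So $f^*(I^d)=0$ if and only if $f^*$ is induced by a functional on $R/J$. This is the assertion on $\Kak_r^{d,0}$.

Let $\Lambda$ be a generalized decomposition of size at most $r$. It vanishes on the ideal $J=\{h\in R\mid h\cdot\Lambda=0\}$, and $R/J\simeq R\cdot\Lambda$. So $(\star)$ holds.

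Conversely, assume $(\star)$. All elements of $R\cdot\Lambda$ vanish on $J$, so $\dim R\cdot\Lambda\le r$. Let $\zeta_i$ be the finitely many zeros of $J$, with maximal ideals $\mathfrak m_i$. By the Nullstellensatz, $J\supset\prod_i\mathfrak m_i^N$ for some $N$. Thus $\Lambda$ is a functional on $R/\prod_i\mathfrak m_i^N\simeq\bigoplus_iR/\mathfrak m_i^N$. By Taylor's formula, every functional on $R/\mathfrak m_i^N$ has the form $\1_{\zeta_i}\circ\phi_i(\partial)$. Hence $[f]\in\Gh_r^{d,0}$.
\end{proof}

\begin{lemma}\label{lem:KE}
We have $\Kak_r^{d,0}\subset\Eh_r^{d,0}$, and $\Kak_r^{d,0}\subset\Gamma_r^{i,d-i}$ for $0\le i\le d$.
\end{lemma}
\begin{proof}
Let $f$, $\Lambda$ and $J$ be as in $(\star)$. Given $a,b\ge 0$ with $a+b\ge d$, define $\tilde f\in S^{a+b}$ by $\tilde f^*(p)=\Lambda(\underline p)$. Then $x_0^{a+b-d}\cdot\tilde f^*=f^*$. The map $H^{a,b}_{\tilde f^*}$ factors through $S^a\to R/J$, so its rank is at most $r$. Now take $(a,b)=(m,m')$ or $(a,b)=(i,d-i)$.
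\end{proof}

The next lemma, essentially due to Eakin and Sathaye, supplies the coordinate by which we will divide.

\begin{lemma}\label{lem:generic}
Let $A$ be the quotient of $S$ by any homogeneous ideal, and let $k\ge0$. For generic $u\in S^1$,
$$\dim uA^{k-1}\ge\min\{k,\dim A^k\}.$$
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The condition $\dim uA^{k-1}\ge k$ is open in $u$, so we are done if some $u$ satisfies it. Otherwise $\dim x_iA^{k-1}\le k-1$ for $i=0,\ldots,n$. Multiplication by $x_i$ identifies the part of degree $k-1$ of $A/(0:x_i)$ with $x_iA^{k-1}$. The induction hypothesis for these $n+1$ algebras therefore gives, for generic $u$ and all $i$,
$$x_iA^{k-1}=u\,x_iA^{k-2}\subset uA^{k-1}.$$
Summing over $i$ yields $A^k=uA^{k-1}$.
\end{proof}

For $a\le b$, the following theorem is contained in \cite[Theorems 1.7 and 1.8]{BB} (over $\mathbb C$) and in \cite[Theorem 3.5]{BBM}. The boundary case described in the Introduction is $a=b+1=r$.

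\begin{theorem}\label{thm:cat}
If $r\le a\le b+1$, then $\Gamma_r^{a,b}=\Kak_r^{a+b,0}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:GK} and \ref{lem:KE}, it suffices to show that every $[f]\in\Gamma_r^{a,b}$ satisfies $(\star)$. Let $A=S/(f^\bot)$. By Remark \ref{rem:pairing}, $\dim A^a=\dim A^b\le r\le a$. By Lemma \ref{lem:generic} for $k=a$ and $k=b$, we can choose the coordinates so that
\begin{equation}\label{eq:choice}
x_0A^{a-1}=A^a,\qquad \dim x_0A^{b-1}\ge\min\{b,\dim A^b\}.
\end{equation}

\emph{Division by $x_0$.} Multiplying the equality in \eqref{eq:choice} by $A^{b+1-a}$ shows that $x_0\colon A^b\to A^{b+1}$ is surjective. It is also injective: if $x_0v=0$, then $vA^a=vx_0A^{a-1}=0$, and $v=0$ by Remark \ref{rem:pairing}. So we can define endomorphisms $M_i=x_0^{-1}x_i$ of $A^b$ for $0\le i\le n$, with $M_0=\mathrm{Id}$. They satisfy
\begin{equation}\label{eq:rules}
x_0\,M_i(v)=x_iv\quad(v\in A^b),\qquad M_i(x_0w)=x_iw\quad(w\in A^{b-1}).
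\end{equation}

\emph{Commutation.} Let $C=M_iM_j-M_jM_i$. For $w\in A^{b-1}$, \eqref{eq:rules} gives
$$x_0\,M_iM_j(x_0w)=x_ix_jw,$$
which is symmetric in $i$ and $j$. Hence $C$ vanishes on $x_0A^{b-1}$. If $a\le b$, this subspace is all of $A^b$ by \eqref{eq:choice}, and $C=0$.

If $a=b+1$, the subspace has codimension at most one by \eqref{eq:choice}, so $\rank C\le1$. The symmetric bilinear form $\beta(v,v')=f^*(x_0vv')$ on $A^b$ is non-degenerate, since $x_0A^b=A^a$. Each $M_i$ is self-adjoint for $\beta$, since $\beta(M_iv,v')=f^*(x_ivv')$. So $C$ is skew-adjoint and has even rank. Again $C=0$.

\emph{The extension.} We can now form $h(M)=h(M_1,\ldots,M_n)$ for $h\in R$. Let $e\in A^b$ be the class of $x_0^b$. For $p\in S^a$, $q\in S^b$ and $v\in A^b$, the identities
\begin{equation}\label{eq:iterate}
x_0^a\;\underline p(M)v=p\,v,\qquad \underline q(M)e=q
\end{equation}
hold in $A$. Indeed, by linearity we may take $p$ and $q$ to be monomials, and then we apply the corresponding rule of \eqref{eq:rules} once for each factor. Put
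$$J=\{h\in R\mid h(M)e=0\},\qquad \Lambda(h)=f^*\bigl(x_0^a\;h(M)e\bigr).$$
Then $J$ is an ideal, $\dim R/J\le\dim A^b\le r$, and $\Lambda$ vanishes on $J$. By \eqref{eq:iterate},
$$\Lambda(\underline{pq})=f^*\bigl(x_0^a\;\underline p(M)\,\underline q(M)e\bigr)=f^*(pq).$$
The products $pq$ span $S^{a+b}$, so $\Lambda$ extends $\uf^*$. This proves $(\star)$.
\end{proof}

We can now deduce \cite[Theorem 3.7]{BBM}, with no restriction on $n$, $d$ or $r$.

\begin{theorem}\label{thm:main}
For a non-zero $f\in S^d$, these three conditions are equivalent:
\begin{itemize}
\item $(f^\bot)$ contains the saturated ideal of a zero-dimensional scheme of length at most $r$;
\item $f$ admits a generalized decomposition of size at most $r$;
\item $f$ admits a flat extension of size at most $r$.
\end{itemize}
Thus $\Gh_r^{d,0}=\Kak_r^{d,0}=\Eh_r^{d,0}$ and $r_{\Gh^0}(f)=r_{\mathrm{sch}^0}(f)=r_{\Eh^0}(f)$.
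\end{theorem}
\begin{proof}
Lemmas \ref{lem:GK} and \ref{lem:KE} give $\Gh_r^{d,0}=\Kak_r^{d,0}\subset\Eh_r^{d,0}$. Let $[f]\in\Eh_r^{d,0}$, with $u$ and $\tilde f$ as in Definition \ref{def:E}. Since $r\le m\le m'+1$, Theorem \ref{thm:cat} provides a scheme of length at most $r$ whose saturated ideal $I$ satisfies $\tilde f^*(I^{m+m'})=0$. Then
$$f^*(I^d)=\tilde f^*(u^{m+m'-d}I^d)=0,$$
so $[f]\in\Kak_r^{d,0}$.
\end{proof}

The consequences drawn in \cite[Corollaries 3.8 and 3.9]{BBM} follow at once.

\begin{corollary}
We have $\Gh_r^d=\Kak_r^d=\Eh_r^d$, and every non-zero $f\in S^d$ satisfies
\begin{align*}
r_H(f)&\le r_\Gh(f)=r_{\mathrm{sch}}(f)=r_\Eh(f)\\
&\le r_{\Gh^0}(f)=r_{\mathrm{sch}^0}(f)=r_{\Eh^0}(f)\le r(f).
\end{align*}
\end{corollary}
\begin{proof}
The equalities and the middle inequality come from Theorem \ref{thm:main} by taking closures. The first inequality follows from Lemma \ref{lem:KE}, since $\Gamma_r^{i,d-i}$ is closed. If $f$ is a sum of $r$ powers of linear forms, then $f^*$ is a sum of evaluations at $r$ points. It vanishes on the degree $d$ part of their ideal, which gives the last inequality.
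\end{proof}

\begin{remark}
The construction is explicit: given the flat extension and the coordinate $x_0$, it only requires inverting one linear map between spaces of dimension at most $r$. In Example \ref{ex:tangent}, the space $A^1$ has basis $e=x_0,\ x_1$, with $M_1x_0=x_1$ and $M_1x_1=0$. So $h(M)e=h(0)x_0+h'(0)x_1$, and we recover $J=(x_1^2)$ and $\Lambda=\1_0\circ\partial_1$.
\end{remark}

\end{document}
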